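\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Theorem}
\renewcommand{\thefact}{\Alph{fact}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{A short proof of shattering in spherical spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Arous and Jagannath proved that, just above the replica symmetry breaking temperature $T_s$, the free energy landscape of the spherical pure $p$-spin glass shatters into exponentially many disjoint bands around critical points. We give a short proof of their theorem. It starts from a sample of the Gibbs measure and finds a critical point next to it. Beyond standard Gaussian inequalities, it uses only the replica symmetric case of the Crisanti--Sommers formula and the expected number of critical points. No second moment is computed, and the Hamiltonian is never conditioned on having a critical point. The proof covers every $p\geq3$, and shows that the bands carry almost all of the Gibbs measure. Except for the disjointness of the bands, it applies at all temperatures between $T_s$ and the dynamical temperature.
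\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spherical pure $p$-spin glass above its static transition temperature $T_s$. In this regime the quenched and annealed free energies agree. This is a consequence of the Crisanti--Sommers formula \cite{CS92}, proved by Talagrand \cite{Tal06} for even $p$ and by Chen \cite{Chen13} in general. The Gibbs measure is nevertheless expected to have a rich structure. According to the physics literature \cite{KT87,KPV93,BBM96}, between $T_s$ and a dynamical temperature $T_{sh}>T_s$ the free energy is shared among exponentially many states, each exponentially light and each attached to a critical point of the Hamiltonian.

Ben Arous and Jagannath \cite{BAJ} gave a precise definition of this shattering phase, and proved that it occurs for $p\geq4$ and $T$ slightly above $T_s$. Their argument begins with the critical points. It takes their number and their near orthogonality from Subag's second moment analysis \cite{Sub17a,Sub17b}. It then computes the free energy of the bands around them, by the Kac--Rice formula and a study of the Hamiltonian conditioned on criticality. Finally it optimizes over the energy and the latitude, starting from an identity at $T_s$ due to Subag \cite{Sub21}, to show that the bands attain the total free energy.

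We proceed in the opposite direction. We draw a point $\sigma$ from the Gibbs measure and examine the landscape on the latitudes around $\sigma$. The maximum of the energy on a latitude has a peak at a certain overlap $q$, and this forces a critical point at overlap about $q$ with $\sigma$. Bands around critical points therefore cover almost all of the Gibbs measure. A first moment bound limits the number of these bands, so we may discard the light ones. Lastly, $\sigma$ sees too little mass at intermediate overlaps to accommodate a heavy band there, and this separates the centres.

Several of the ingredients are borrowed. We study $\sigma$ by planting, which was used for shattering by Achlioptas and Coja-Oghlan \cite{AC08}. The closest work to ours is that of El Alaoui, Montanari and Sellke \cite{EMS}. They combined planting with the Franz--Parisi potential \cite{FP95} to decompose the Gibbs measure into clusters when $p$ is large, and both our change of measure and our use of the Crisanti--Sommers formula on a latitude come from their paper. Auffinger, El Alaoui and Sellke \cite{AES} showed that this potential is not monotone just above a generic discontinuous transition, because it nearly returns to its maximal value. The same mechanism makes our centres nearly orthogonal. These two papers use other notions of shattering, and do not produce bands around critical points. The energy profile around a planted point is known from tensor PCA, see Montanari--Richard \cite{MR14} and especially Jagannath--Lopatto--Miolane \cite{JLM20}. To our knowledge, what is new is the passage from these profiles to separated bands in Section~\ref{sec:bands}.

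\section{Main results and discussion}

Fix $p\geq3$. Let $\cS_N$ be the sphere of radius $\sqrt N$ in $\R^N$, and let $dx$ be the uniform probability measure on it. For $x,y\in\R^N$ put $R(x,y)=x\cdot y/N$ and
\[
H(x)=N^{-\frac{p-1}{2}}\sum_{i_1,\dots,i_p=1}^N J_{i_1\cdots i_p}x_{i_1}\cdots x_{i_p},
\]
where the entries of $J$ are independent standard Gaussians. Thus $\E H(x)H(y)=NR(x,y)^p$. At inverse temperature $\beta=1/T$, the Gibbs measure is $\pi(dx)\propto e^{\beta H(x)}dx$, and the free energies are
\[
F_N(A;\beta)=\frac1N\log\int_A e^{\beta H(x)}dx,\qquad F_N(\beta)=F_N(\cS_N;\beta),\qquad F(\beta)=\lim_{N\to\infty}\E F_N(\beta).
\]
The weight in \cite{BAJ} is $e^{-\beta H}$. Replacing $J$ by $-J$ passes from one convention to the other, and in ours the relevant energies are positive. We write
\[
B(x,q,\eta)=\{y\in\cS_N:|R(x,y)-q|\leq\eta\}
\]
for a band, and $\cC_N(I)$ for the set of critical points $x$ of $H$ on $\cS_N$ with $H(x)/N\in I$. ``With high probability'' means with probability tending to $1$. All sequences tending to $0$, including those written $o(1)$, are deterministic.

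\subsection{The free energy and the complexity}
We quote two results from the theory of spin glasses. Both are also used in \cite{BAJ}. Let
\[
g(t)=g_\beta(t)=\beta^2t^p+t+\log(1-t),\qquad 0\leq t<1.
\]

\begin{fact}[Talagrand \cite{Tal06}, Chen \cite{Chen13}]\label{fact:CS}
Let $\xi$ be a polynomial with non-negative coefficients and $\xi(0)=0$, and let $X$ be a centred Gaussian field on $\cS_N$ with covariance $N\xi(R(x,y))$. Then, for every $b\in[0,1)$,
\begin{equation}\label{eq:RS}
\lim_{N\to\infty}\frac1N\E\log\int e^{X(x)}dx\leq\frac12\Big[\xi(1)-\xi(b)+\frac{b}{1-b}+\log(1-b)\Big].
\end{equation}
Moreover, $F(\beta)=\beta^2/2$ if and only if $g_\beta\leq0$ on $[0,1)$.
\end{fact}

The right side of \eqref{eq:RS} is the Crisanti--Sommers functional at the point mass $\delta_b$, and the last statement is the test of \cite[Proposition 2.3]{Tal06}. The static temperature $T_s=1/\beta_s$ is defined by $\beta_s=\sup\{\beta:F(\beta)=\beta^2/2\}$. By Theorem~\ref{fact:CS} and Gaussian concentration,
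\begin{equation}\label{eq:annealed}
F_N(\beta)\to\beta^2/2\quad\text{in probability, for all }\beta<\beta_s.
\end{equation}

\begin{fact}[Auffinger--Ben Arous--\v Cern\'y {\cite[Theorem 2.8]{ABC13}}]\label{fact:ABC}
Let $E_\infty=2\sqrt{(p-1)/p}$. For every $E\geq E_\infty$,
\[
\lim_{N\to\infty}\frac1N\log\E|\cC_N([E,\infty))|=\Theta(E):=\frac12\log(p-1)-\frac{(p-2)E^2}{4(p-1)}-\frac{p}{2(p-1)}\int_{E_\infty}^E\sqrt{z^2-E_\infty^2}\,dz.
\]
\end{fact}

The function $\Theta$ is strictly decreasing, and its zero is denoted by $E_0$.

\subsection{The shattering phase}
The following is \cite[Definition 2.3]{BAJ}, with our sign convention.

\begin{defn}\label{def:shatter}
The free energy landscape is \emph{$(E,q,r)$-shattered} at temperature $T=1/\beta$ if there are $c,c'>0$, sequences $\eps_N,\eta_N\to0$, and random sets $A_N\subseteq\cC_N([E-\eps_N,E+\eps_N])$ such that (1)--(3) below hold with high probability and (4) holds.
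\begin{enumerate}
\item $\frac1N\log|A_N|\geq c$.
\item For distinct $x,x'\in A_N$, the bands $B(x,q,\eta_N)$ and $B(x',q,\eta_N)$ are disjoint and $R(x,x')<r$.
\item $F_N(\beta)-F_N(B(x,q,\eta_N);\beta)>c'$ for every $x\in A_N$.
\item $F_N(\beta)-F_N(\bigcup_{x\in A_N}B(x,q,\eta_N);\beta)\to0$ in probability.
\end{enumerate}
\end{defn}

The parameters at which shattering occurs are explicit. Define $T_{sh}=1/\beta_{sh}$ by
\[
T_{sh}^2=\max_{0\leq t\leq1}pt^{p-2}(1-t)=p\,\frac{(p-2)^{p-2}}{(p-1)^{p-1}}.
\]
For $\beta>\beta_{sh}$, the equation
\begin{equation}\label{eq:Q}
\beta^2p\,t^{p-2}(1-t)=1
\end{equation}
has two roots $Q_-<\frac{p-2}{p-1}<Q$ in $(0,1)$. In particular $Q>1/2$. Set
\[
\varphi(t)=\beta t^p+\sqrt{p(1-t^2)},\qquad q=q(\beta)=\sqrt Q,\qquad E=E(\beta)=\varphi(q).
\]
We check in Appendix~\ref{app} that $(E(\beta),q(\beta))$ is the optimal pair of \cite[Theorem 2.4]{BAJ}. We also prove there the following calculus facts.

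\begin{lem}\label{lem:calc}
Let $\beta>\beta_{sh}$.
\begin{enumerate}
\item On $[\sqrt{Q_-},1]$, the function $\varphi$ attains its maximum only at $q$.
\item The map $\beta\mapsto E(\beta)$ is an increasing bijection from $(\beta_{sh},\infty)$ to $(E_\infty,\infty)$, and
\begin{equation}\label{eq:gTheta}
g(Q)=-2\Theta(E).
\end{equation}
\item We have $\beta_{sh}<\beta_s<\infty$ and $E(\beta_s)=E_0$. If $\beta<\beta_s$, then $\Theta(E)>0$ and $g<0$ on $(0,1)$.
\item If $\beta<\beta_s$, there is a unique $\tau=\tau(\beta)\in(0,Q)$ with $g(\tau)=g(Q)$, and $g<g(Q)$ on $(\tau,1)\setminus\{Q\}$. Furthermore $\tau(\beta)\to0$ as $\beta\uparrow\beta_s$.
\end{enumerate}
\end{lem}

Our aim is to prove the next theorem. It contains the shattering theorem \cite[Theorem 2.5]{BAJ}, which is the first assertion for $p\geq4$ and some $r>0$.

\begin{thm}\label{thm:main}
For every $p\geq3$ and $r>0$ there is a $T_0\in(T_s,T_{sh})$ such that the free energy landscape is $(E(\beta),q(\beta),r)$-shattered at every temperature $T_s<T\leq T_0$. Moreover, the Gibbs mass of the union of the bands tends to $1$ in probability.
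\end{thm}

\subsection{A band decomposition for the Gibbs measure}
Theorem~\ref{thm:main} will be deduced from a statement which holds on the whole interval $(T_s,T_{sh})$.

\begin{thm}\label{thm:bands}
Let $p\geq3$, $\beta_{sh}<\beta<\beta_s$ and $\tau/Q<r<1$. There are $c>0$, sequences $\eps_N,\eta_N\to0$, and random sets $A_N\subseteq\cC_N([E-\eps_N,E+\eps_N])$ such that, with high probability,
\begin{enumerate}
\item[(i)] $\frac1N\log|A_N|=\Theta(E)+o(1)$;
\item[(ii)] $R(x,x')<r$ for distinct $x,x'\in A_N$;
\item[(iii)] $\pi(B(x,q,\eta_N))\leq e^{-cN}$ for every $x\in A_N$;
\item[(iv)] $\pi\big(\bigcup_{x\in A_N}B(x,q,\eta_N)\big)=1-o(1)$.
\end{enumerate}
If in addition $r<2Q-1$, then these bands are pairwise disjoint.
\end{thm}

\subsection{Discussion}
Item (iv) is stronger than the equivalence of free energies in Definition~\ref{def:shatter}. Whether it holds was asked in \cite[Section 2.5]{BAJ}, and Theorem~\ref{thm:main} gives a positive answer on $(T_s,T_0]$.

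The existence of exponentially many critical points is an input in \cite{BAJ}, and here it is an output. Indeed, $E(\beta)$ sweeps out $(E_\infty,E_0)$ as $\beta$ runs over $(\beta_{sh},\beta_s)$. Item (i) and Theorem~\ref{fact:ABC} thus recover Subag's theorem \cite{Sub17a} at the exponential scale.

Closeness to $T_s$ is used only to make $\tau$ small. The landscape is shattered whenever $\tau<Q(2Q-1)$, and we make no claim about disjointness when this inequality fails. In the negative direction, Kim \cite{Kim26} showed that for $p=3$ there is no shattering in the sense of Definition~\ref{def:shatter} at any $T\geq T_{sh}$. We do not revisit the results of \cite{BAJ} on bands at other latitudes or on metastability.

\section{Free energies and ground states of latitudes}\label{sec:lat}

In this section the point $\sigma\in\cS_N$ is deterministic. For $t\in[0,1]$, consider the latitude $L(\sigma,t)=\{y\in\cS_N:R(\sigma,y)=t\}$ with its uniform probability measure $dy$, and let
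\[
\Phi(\sigma,t)=\frac1N\log\int_{L(\sigma,t)}e^{\beta H(y)}dy,\qquad M(\sigma,t)=\frac1N\max_{y\in L(\sigma,t)}H(y).
\]
By rotation invariance, their laws do not depend on $\sigma$. We begin with upper bounds.

\begin{lem}\label{lem:upper}
For every $t\in[0,1)$,
\[
\limsup_{N\to\infty}\E\Phi(\sigma,t)\leq\frac12\big[\beta^2(1-t^p)+t-\log(1+t)\big]\qquad\text{and}\qquad\E M(\sigma,t)\leq\sqrt{p(1-t^2)}.
\]
\end{lem}

\begin{proof}
Identify $L(\sigma,t)$ with $\cS_{N-1}$ by translating and scaling. Points with overlap $w$ in $\cS_{N-1}$ have overlap $t^2+(1-t^2)w$ in $\cS_N$. Hence $\beta H$ is, on the latitude, the sum of a centred Gaussian constant and a field with covariance $N\xi(w)$, where
\[
\xi(w)=\beta^2\big[(t^2+(1-t^2)w)^p-t^{2p}\big].
\]
The constant does not contribute to $\E\Phi$. Replacing $N\xi$ by $(N-1)\xi$ changes $\E\Phi$ by $O(1/N)$, since the field has expected supremum norm $O(N)$. Now apply \eqref{eq:RS} with $b=t/(1+t)$, for which $\xi(1)-\xi(b)=\beta^2(1-t^p)$ and $b/(1-b)=t$. This gives the first bound.

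For $y,y'\in\cS_N$ we have
\[
\E(H(y)-H(y'))^2=2N(1-R(y,y')^p)\leq2Np(1-R(y,y'))=p|y-y'|^2.
\]
By the Sudakov--Fernique inequality, the expected maximum of $H$ on $L(\sigma,t)$ is at most that of $y\mapsto\sqrt p\,\zeta\cdot y$, where $\zeta$ is a standard Gaussian vector. The latter is at most $N\sqrt{p(1-t^2)}$.
\end{proof}

The bound on $M$ is sharp at high latitudes. This is a known case of the ground state formula, see \cite{ChenSen17,JLM20}. We include a direct proof, which takes successive orthogonal steps along the gradient, in the manner of the iterative schemes of \cite{Bolt14,Sub21b,Sel21}.

\begin{lem}\label{lem:lower}
If $q\in(0,1)$ and $Q=q^2\geq\frac{p-2}{p-1}$, then $\liminf_{N\to\infty}\E M(\sigma,q)\geq\sqrt{p(1-Q)}$.
\end{lem}

\begin{proof}
For $0<u<1$ and $0\leq b<pu^{p-1}$, let $X$ be the centred Gaussian polynomial on $\R^n$ with covariance $N[(u+w)^p-bw]$, where $w=y\cdot y'/N$. Put
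\[
\Gamma_n(u,b)=\frac1N\E\max\{X(y):|y|^2=(1-u)N\}.
\]
Then $\Gamma_n\geq0$ and $\E M(\sigma,q)=\Gamma_{N-1}(Q,0)$.

Split off the linear term, $X(y)=\gamma\cdot y+Y(y)$. The coordinates of $\gamma$ are independent with variance $pu^{p-1}-b$, and $Y$ is independent of $\gamma$ with covariance $N[(u+w)^p-pu^{p-1}w]$. Given $u'\in(u,1)$, let $v=\sqrt{(u'-u)N}\,\gamma/|\gamma|$, and restrict the maximum to the points $y=v+z$ with $z\perp v$ and $|z|^2=(1-u')N$. At such points $X(y)=\gamma\cdot v+Y(v+z)$. Conditionally on $\gamma$, the field $z\mapsto Y(v+z)$ is centred, and its covariance differs by a constant from $N[(u'+w)^p-pu^{p-1}w]$, where now $w=z\cdot z'/N$. The expected maximum of a centred Gaussian field depends only on the variances of its increments. So, for $n=N-O(1)$,
\begin{equation}\label{eq:step}
\Gamma_n(u,b)\geq\sqrt{(u'-u)(pu^{p-1}-b)}+\Gamma_{n-1}(u',pu^{p-1})-o(1).
\end{equation}

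We iterate \eqref{eq:step} along the sequence
\[
(u_0,b_0)=(Q,0),\qquad u_{k+1}=Q+(1-Q)u_k^{p-1},\qquad b_{k+1}=pu_k^{p-1}.
\]
Here $u_k$ is strictly increasing and less than $1$, and $u_{k+1}-u_k=\frac{1-Q}{p}(pu_k^{p-1}-b_k)$. The gain at step $k$ is therefore $(u_{k+1}-u_k)\sqrt{p/(1-Q)}$. Summing the first $k$ gains,
\[
\liminf_{N\to\infty}\E M(\sigma,q)\geq(u_k-Q)\sqrt{p/(1-Q)}.
\]
It remains to see that $u=\lim u_k$ equals $1$. If not, then
\[
1-u=(1-Q)(1-u^{p-1})<(1-Q)(p-1)(1-u)\leq1-u,
\]
which is absurd.
\end{proof}

\section{The landscape around a Gibbs sample}\label{sec:plant}

Fix $\beta\in(\beta_{sh},\beta_s)$ in this section and the next. We now transfer the preceding estimates from a deterministic point to a point drawn from $\pi$.

\begin{prop}\label{prop:good}
There are a sequence $\eps_N\to0$ and a random Borel set $G\subseteq\cS_N$ such that, with high probability, $\pi(G)\geq1-\eps_N$ and every $\sigma\in G$ has the following properties.
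\begin{enumerate}
\item[(a)] The law of $R(\sigma,\cdot)$ under $\pi$ has density at most $\exp(\frac{N-3}{2}g(t)+N\eps_N)$ at each $t\in[0,1)$.
\item[(b)] $M(\sigma,t)\leq\varphi(t)+\eps_N$ for all $t\in[0,1]$, and $M(\sigma,q)\geq E-\eps_N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h(t)=\beta^2t^p+t-\log(1+t)$, so that $g(t)=h(t)+\log(1-t^2)$. Fix $\eps>0$ and a finite set $\mathcal T\subset[0,1)$ whose image under $\arccos$ is $\eps$-dense in $[0,\pi/2]$. Call $\sigma$ \emph{good} if
\begin{equation}\label{eq:good}
\Phi(\sigma,t)\leq\frac{\beta^2+h(t)}2+\eps\quad\text{and}\quad M(\sigma,t)\leq\varphi(t)+\eps\quad\text{for all }t\in\mathcal T,\qquad M(\sigma,q)\geq E-\eps,
\end{equation}
and \emph{bad} otherwise.

For fixed $\sigma$, tilting the law of $J$ by the density $e^{\beta H(\sigma)-N\beta^2/2}$ shifts its mean, and turns $H$ into $H+\beta NR(\sigma,\cdot)^p$. This adds $\beta^2t^p$ to $\Phi(\sigma,t)$ and $\beta t^p$ to $M(\sigma,t)$. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the tilted means of these variables satisfy \eqref{eq:good} with $\eps/2$ in place of $\eps$ when $N$ is large. Both variables are $O(N^{-1/2})$-Lipschitz functions of $J$. By Gaussian concentration, $\sigma$ is then bad with tilted probability at most $e^{-cN}$, for some $c>0$ and all large $N$. Integrating over $\sigma$,
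\[
\E\int\mathbf 1\{\sigma\text{ is bad}\}\,e^{\beta H(\sigma)}d\sigma\leq e^{N(\beta^2/2-c)}.
\]
Markov's inequality and \eqref{eq:annealed} show that, with high probability, the bad points have Gibbs mass at most $e^{-cN/4}$.

We next pass from $\mathcal T$ to all latitudes. Below, $C$ denotes constants depending only on $p$ and $\beta$. By a standard net argument, the injective norm of $J$ is at most $C\sqrt N$ with high probability, and then $H$ is $C\sqrt N$-Lipschitz on $\cS_N$. Moving points along meridians, we see that $\Phi(\sigma,\cos\theta)$ and $M(\sigma,\cos\theta)$ are $C$-Lipschitz in $\theta$. So are $h(\cos\theta)$ and $\varphi(\cos\theta)$. For good $\sigma$, the bounds \eqref{eq:good} thus hold for all $t\in[0,1]$, with $C\eps$ in place of $\eps$.

Under the uniform measure, $R(\sigma,\cdot)$ has density at most $\sqrt N(1-t^2)^{(N-3)/2}$. Using \eqref{eq:annealed} again, we find that with high probability, for all good $\sigma$ and all $t\in[0,1)$, its density under $\pi$ is at most
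\[
\sqrt N(1-t^2)^{\frac{N-3}2}e^{N(\Phi(\sigma,t)-F_N(\beta))}\leq\sqrt N\exp\Big(\frac{N-3}2g(t)+\frac32h(t)+CN\eps\Big).
\]
As $h$ is bounded, good points satisfy (a) and (b) with $C\eps$ in place of $\eps_N$. We conclude by letting $\eps\to0$ slowly enough with $N$.
\end{proof}

Property (b) produces the critical points.

\begin{cor}\label{cor:cover}
There is a sequence $\eta_N\to0$ such that, on the event of Proposition~\ref{prop:good} and for large $N$, every $\sigma\in G$ lies in $B(x,q,\eta_N)$ for some $x\in\cC_N([E-\eps_N,E+\eps_N])$.
\end{cor}

\begin{proof}
Let $x$ maximize $H$ on the closed cap $\{y\in\cS_N:R(\sigma,y)\geq\sqrt{Q_-}\}$, and let $t=R(\sigma,x)$. By (b) and Lemma~\ref{lem:calc}(1),
\[
E-\eps_N\leq H(x)/N\leq\varphi(t)+\eps_N\leq E+\eps_N.
\]
Thus $\varphi(t)\geq\varphi(q)-2\eps_N$, and Lemma~\ref{lem:calc}(1) forces $t=q+o(1)$. In particular $x$ is interior to the cap, so it is a local maximum of $H$ on $\cS_N$.
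\end{proof}

\section{The band decomposition}\label{sec:bands}

This section is devoted to the proof of Theorem~\ref{thm:bands}. We work on the event of Proposition~\ref{prop:good}, take $N$ large, and abbreviate $\Theta=\Theta(E)$. Given a sequence $\delta_N\to0$, we say that a Borel set $D$ is \emph{$\delta_N$-heavy} if
\[
\pi(D)\geq e^{-N(\Theta+\delta_N)}.
\]

\subsection{Heavy sets}
Seen from a point of $G$, almost all of a heavy set lies either at overlap about $Q$ or at overlap at most about $\tau$.

\begin{lem}\label{lem:heavy}
For every $\delta_N\to0$ there is a $\rho_N\to0$ such that, for all $\sigma\in G$ and all $\delta_N$-heavy $D$,
\[
\pi\big(y\in D:\ R(\sigma,y)>\tau+\rho_N\text{ and }|R(\sigma,y)-Q|>\rho_N\big)\leq\rho_N\pi(D).
\]
\end{lem}

\begin{proof}
Fix a small $\rho>0$. By Lemma~\ref{lem:calc}(4) and \eqref{eq:gTheta}, the supremum of $g/2$ over the set $\{t\in(\tau+\rho,1):|t-Q|>\rho\}$ is strictly less than $-\Theta$. By (a), the left side with $\rho$ in place of $\rho_N$ is at most $e^{-N(\Theta+c(\rho))}$ for some $c(\rho)>0$ and all large $N$. This is eventually less than $\rho e^{-N(\Theta+\delta_N)}$. Now let $\rho\to0$ slowly.
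\end{proof}

The next lemma is the key step. It says that, in any given direction, a heavy part of a band around $x$ looks like the single point $qx$. The reason is that its overlaps are essentially at most $Q=q^2$, which leaves no room for its barycentre to differ from $qx$.

\begin{lem}\label{lem:centre}
For all $\delta_N,\eta_N\to0$ there is a $\kappa_N\to0$ with the following property. If $x\in\cS_N$ and $D\subseteq G\cap B(x,q,\eta_N)$ is $\delta_N$-heavy, then for every $v\in\cS_N$,
\[
\pi\big(y\in D:\ |R(v,y)-qR(v,x)|\leq\kappa_N\big)\geq\tfrac12\pi(D).
\]
\end{lem}

\begin{proof}
Let $\rho_N$ be given by Lemma~\ref{lem:heavy} for the sequence $\delta_N+\frac{\log4}N$. Take any $D'\subseteq D$ with $\pi(D')\geq\pi(D)/4$, and let $m=\int y\,\pi(dy\mid D')$ be its barycentre. Since $D'\subseteq G$, we may apply Lemma~\ref{lem:heavy} to $D'$ and each $\sigma\in D'$. As $\tau<Q$, we get
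\[
R(m,m)=\iint R(\sigma,y)\,\pi(dy\mid D')\,\pi(d\sigma\mid D')\leq Q+2\rho_N.
\]
On the other hand $R(m,x)\geq q-\eta_N$, because $D'$ lies in the band. Therefore
\[
\frac1N|m-qx|^2\leq Q+2\rho_N-2q(q-\eta_N)+Q\leq2\rho_N+2\eta_N=:\kappa_N^2,
\]
and so $|R(v,m)-qR(v,x)|\leq\kappa_N$. It follows that $D'$ cannot be the subset of $D$ on which $R(v,y)-qR(v,x)>\kappa_N$, nor the subset on which this difference is less than $-\kappa_N$. Each of these two subsets thus has mass less than $\pi(D)/4$.
\end{proof}

Applying this twice, we obtain a gap for the overlaps of the centres.

\begin{lem}\label{lem:gap}
Let $\delta_N,\eta_N\to0$. Uniformly over all $x,x'\in\cS_N$ such that $D=G\cap B(x,q,\eta_N)$ and $D'=G\cap B(x',q,\eta_N)$ are $\delta_N$-heavy,
\[
R(x,x')\leq\tau/Q+o(1)\qquad\text{or}\qquad R(x,x')\geq1-o(1).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:centre} for $D$ with $v=x'$, there is a $\sigma\in D$ with $|R(\sigma,x')-qR(x,x')|\leq\kappa_N$. By the same lemma for $D'$ with $v=\sigma$, at least half of the mass of $D'$ is on points $y$ with
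\[
|R(\sigma,y)-QR(x,x')|\leq2\kappa_N.
\]
By Lemma~\ref{lem:heavy}, one of these points satisfies $R(\sigma,y)\leq\tau+\rho_N$ or $|R(\sigma,y)-Q|\leq\rho_N$. Dividing by $Q$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bands}}
Take $\eps_N$ and $\eta_N$ from Section~\ref{sec:plant}. Let $\cC=\cC_N([E-\eps_N,E+\eps_N])$ and $D(x)=G\cap B(x,q,\eta_N)$. By Theorem~\ref{fact:ABC}, the continuity of $\Theta$, and Markov's inequality, there is a $\delta_N\to0$ with $\delta_N\geq N^{-1/2}$ such that, with high probability,
\begin{equation}\label{eq:count}
|\cC|\leq e^{N(\Theta+\delta_N/2)}.
\end{equation}
We work on this event too. Let $\cC'$ be the set of $x\in\cC$ for which $D(x)$ is $\delta_N$-heavy. By Corollary~\ref{cor:cover}, the sets $D(x)$, $x\in\cC$, cover $G$. By \eqref{eq:count}, those with $x\notin\cC'$ have total mass at most $e^{-N\delta_N/2}$. Hence
\begin{equation}\label{eq:mass}
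\pi\Big(\bigcup_{x\in\cC'}D(x)\Big)=1-o(1).
\end{equation}

Let $A_N$ be a maximal subset of $\cC'$ whose distinct points have overlap less than $r$, chosen greedily in lexicographic order. Then (ii) holds. For every $x'\in\cC'$ there is an $x\in A_N$ with $R(x,x')\geq r>\tau/Q$, and Lemma~\ref{lem:gap} gives $|x-x'|=o(\sqrt N)$. So there is a sequence $\eta_N'\to0$ with $\eta'_N\geq\eta_N$ such that each $D(x')$, $x'\in\cC'$, is contained in one of the sets
\[
\tilde D(x)=G\cap B(x,q,\eta_N'),\qquad x\in A_N.
\]
We prove the theorem with $\eta_N'$ as the width of the bands. Item (iv) follows from \eqref{eq:mass}.

The upper bound in (i) is \eqref{eq:count}. For the lower bound, let $x\in A_N$ and $\sigma\in D(x)$. By Lemma~\ref{lem:centre} for $\tilde D(x)$ with $v=\sigma$, at least half of the mass of $\tilde D(x)$ is at overlap $Q+o(1)$ with $\sigma$. Property (a) and \eqref{eq:gTheta} then give $\pi(\tilde D(x))\leq e^{-N(\Theta-o(1))}$. Since these sets together have mass $1-o(1)$, there are at least $e^{N(\Theta-o(1))}$ of them.

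For the remaining claims, note that if $y,y'\in B(z,q,\eta_N')$ for some $z\in\cS_N$, then by the Cauchy--Schwarz inequality $2+2R(y,y')\geq R(y+y',z)^2\geq4(q-\eta_N')^2$. That is,
\begin{equation}\label{eq:triangle}
R(y,y')\geq2Q-1-o(1).
\end{equation}
Let $x\in A_N$ and $\sigma\in D(x)$. By \eqref{eq:triangle}, the whole band $B(x,q,\eta_N')$ is at overlap at least $Q-\frac12>0$ with $\sigma$. The supremum of $g$ on $[Q-\frac12,1)$ is negative by Lemma~\ref{lem:calc}(3), so (a) yields (iii).

Finally, if the bands around $x$ and $x'$ share a point $z$, then $x,x'\in B(z,q,\eta_N')$, and \eqref{eq:triangle} gives $R(x,x')\geq2Q-1-o(1)$. When $r<2Q-1$, item (ii) rules this out for distinct $x,x'\in A_N$. \qed

\section{Shattering above the static temperature}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shattering for one value of $r$ implies shattering for all larger values, so we may assume that $0<r<2Q(\beta_s)-1$. The root $Q$ is continuous in $\beta$, and $\tau\to0$ as $\beta\uparrow\beta_s$. Hence there is a $\beta_0\in(\beta_{sh},\beta_s)$ such that
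\[
\tau/Q<r<2Q-1\qquad\text{for all }\beta\in[\beta_0,\beta_s).
\]
Put $T_0=1/\beta_0$ and apply Theorem~\ref{thm:bands} at such a $\beta$. Condition (1) of Definition~\ref{def:shatter} follows from (i), as $\Theta(E)>0$. Condition (2) follows from (ii) and the disjointness of the bands. Since $F_N(\beta)-F_N(A;\beta)=-\frac1N\log\pi(A)$, conditions (3) and (4) follow from (iii) and (iv). The last assertion of the theorem is (iv).
\end{proof}

\appendix

\section{The parameters of the shattering phase}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
\textbf{Item 1.} For $0<t<1$,
\[
g'(t)=\frac{t}{1-t}\big(\beta^2pt^{p-2}(1-t)-1\big),\qquad\varphi'(t)=\frac{t\sqrt p}{\sqrt{1-t^2}}\Big(\sqrt{\beta^2pt^{2p-4}(1-t^2)}-1\Big).
\]
So $g$ is strictly decreasing on $[0,Q_-]$, increasing on $[Q_-,Q]$, and decreasing on $[Q,1)$. As $\varphi'(t)$ has the sign of $g'(t^2)$, the claim follows.

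\textbf{Item 2.} Let $a=1-Q$. It decreases continuously from $1/(p-1)$ to $0$ as $\beta$ goes from $\beta_{sh}$ to $\infty$. By \eqref{eq:Q} we have $\beta q^p=(1-a)/\sqrt{pa}$, and so
\[
E=\frac{1+(p-1)a}{\sqrt{pa}},\qquad\sqrt{E^2-E_\infty^2}=\frac{1-(p-1)a}{\sqrt{pa}},\qquad g(Q)=\frac{(1-a)^2}{pa}+1-a+\log a.
\]
The first two formulas give
\[
\frac{dE}{da}=-\frac{1-(p-1)a}{2a\sqrt{pa}}<0,\qquad\Theta'(E)=-\frac{1-a}{\sqrt{pa}}.
\]
Thus $E$ increases with $\beta$ from $E_\infty$ to $\infty$. As functions of $a$, both $\Theta(E)$ and $-g(Q)/2$ have derivative $(1-a)(1-(p-1)a)/(2pa^2)$, and both equal $\frac12\log(p-1)-\frac{p-2}p$ at $a=1/(p-1)$. This proves \eqref{eq:gTheta}.

\textbf{Item 3.} For $\beta\leq\beta_{sh}$, the function $g$ decreases strictly from $g(0)=0$. In particular $\Theta(E_\infty)=-\frac12g_{\beta_{sh}}(\frac{p-2}{p-1})>0$, so $E_0>E_\infty$. For $\beta>\beta_{sh}$, the maximum of $g$ is $\max\{0,-2\Theta(E)\}$. By Theorem~\ref{fact:CS} and item 2, $\beta_s$ is therefore the unique $\beta>\beta_{sh}$ with $E(\beta)=E_0$. For $\beta_{sh}<\beta<\beta_s$ we get $g(Q)=-2\Theta(E)<0$, and hence $g<0$ on $(0,1)$.

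\textbf{Item 4.} We have $g(0)>g(Q)>g(Q_-)$. The monotonicity found in item 1 now gives a unique $\tau$, with $g\geq g(Q)$ on $[0,\tau]$ and $g<g(Q)$ on $(\tau,1)\setminus\{Q\}$. Fix $0<t<Q_-(\beta_s)$. At $\beta=\beta_s$ we have $g(t)<0=g(Q)$. By continuity $g(t)<g(Q)$ for $\beta$ near $\beta_s$, and then $\tau<t$.
\end{proof}

We end by matching our parameters with those of \cite{BAJ}. With our sign convention, the optimal pair $(E,q)$ of \cite[Theorem 2.4]{BAJ} satisfies
\[
2(p-1)z=E-\sqrt{E^2-E_\infty^2},\qquad E=\beta q^p+pz,\qquad\text{where }z=\beta q^{p-2}(1-q^2).
\]
The first equation is equivalent to $E=(p-1)z+1/(pz)$ together with $p(p-1)z^2\leq1$. Given this, the second becomes $\beta q^{p-2}=1/(pz)$. This says that $q^2$ solves \eqref{eq:Q}, or equivalently that $pz^2=1-q^2$. The inequality then reads $q^2\geq\frac{p-2}{p-1}$, which selects the root $Q$, and $E=\beta q^p+\sqrt{p(1-Q)}$. So the two equations have exactly one solution, namely $(E(\beta),q(\beta))$.

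\end{document}
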